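\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathbf{A}}
\newcommand{\fB}{\mathbf{B}}
\newcommand{\fC}{\mathbf{C}}
\newcommand{\fD}{\mathbf{D}}
\newcommand{\fE}{\mathbf{E}}
\newcommand{\fW}{\mathbf{W}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Area}{Area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Arithmetic Rank 2 in $\cH(6)$]{Arithmetic Rank $2$ Orbit Closures in $\cH(6)$\\ via Cylinder Deformations}
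\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Saldin and Yang: the only arithmetic rank $2$ affine invariant subvariety of $\cH(6)$ is the locus of holonomy double covers of $\cQ(5,-1)$. The argument uses cylinder deformations and one known fact about square-tiled surfaces in $\cH(2)$. It needs neither the boundary theory of orbit closures nor a classification of rank $1$ rel $1$ loci.
\end{abstract}

\maketitle

\section{Introduction}

The group $\GL_2^+(\bR)$ acts on each \emph{stratum} $\cH(\kappa)$, the space of holomorphic $1$-forms $(X,\omega)$ with zeros of orders $\kappa$. By the theorems of Eskin--Mirzakhani, Eskin--Mirzakhani--Mohammadi and Filip \cite{EM18,EMM15,Fil16}, the closure of an orbit is an \emph{affine invariant subvariety}: an irreducible subvariety whose branches are given in period coordinates by homogeneous linear equations with real coefficients. It is \emph{arithmetic} when the coefficients can be taken rational. Avila--Eskin--M\"oller \cite{AEM17} proved that the image of its tangent space in absolute cohomology is symplectic. Half the dimension of this image is the \emph{rank}, and the dimension of the kernel is the \emph{rel}. In the genus $4$ stratum $\cH(6)$ there is only one zero, so the rel always vanishes.

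The purpose of this paper is to give a simpler proof of the following result of Saldin--Yang \cite[Theorem~1.1]{SY26}. We write $\widetilde\cQ(5,-1)$ for the locus of holonomy double covers of quadratic differentials in $\cQ(5,-1)$.

\begin{thm}\label{thm:main}
If $\cM\subset\cH(6)$ is an arithmetic affine invariant subvariety of rank $2$, then $\cM=\widetilde\cQ(5,-1)$. It is therefore a full locus of branched covers.
\end{thm}

The last phrase means that the surfaces of $\cM$ cover surfaces in a stratum of Abelian or quadratic differentials, and that every deformation of the base lifts to $\cM$; see \cite[Section~1.2]{AW24}.

The proof in \cite{SY26} is modelled on Apisa's treatment of genus $3$ \cite{Api24}. It collapses cylinders, analyzes the rank $1$ rel $1$ loci that can appear in each of several marked strata of genus $1$ and $2$, and rebuilds $\cM$ from them. This requires the boundary theory of \cite{MW17,CW21}, as well as the Cylinder Degeneration Dichotomy and the Nested Free Cylinder Theorem of Apisa--Wright \cite{AW23}. None of these is used here. Beyond the structure theory above and textbook flat geometry, we rely on Wright's Cylinder Deformation Theorem and, at one point, on McMullen's theorem that square-tiled surfaces in $\cH(2)$ have one-cylinder directions. Connectedness of $\cQ(5,-1)$ \cite{Lan08} serves only to name the answer.

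There are three steps. First, every equivalence class of cylinders has exactly two members. Second, comparing the two members produces a surface in $\cM$ made of a few rectangles, whose arrangement is recorded by a $2\times2$ matrix of zeros and ones. Third, only two such matrices are possible. One forces an irrational ratio of lengths, and the other exhibits the covering involution.

Orbit closures in genus $2$ were determined by McMullen \cite{McM07}. Those of higher rank were determined in genus $3$ by Aulicino, Nguyen and Wright \cite{NW14,ANW16,AN16,AN20}, and in hyperelliptic components by Apisa \cite{Api18}. Arithmeticity cannot be dropped from Theorem~\ref{thm:main}, since $\cH(6)$ contains a nonarithmetic rank $2$ locus \cite{EMMW20}; Apisa--Aulicino \cite{AA24} showed that it is the only one.

Several of our devices come from this literature. Lemma~\ref{lem:prototype} is a weak form of Apisa's prototype lemma, as used in \cite{Api24,SY26}, and Proposition~\ref{prop:three} is an overcollapse in the sense of \cite[Lemma~4.4]{Api21a}. Passing to a one-cylinder surface and studying its simple cylinders, as in Proposition~\ref{prop:one}, is an idea from \cite[Section~7]{AW23}. Two slit tori are compared through their cylinders in \cite{ANW16}, as they are in Proposition~\ref{prop:tori}. The golden ratio, which we meet in the last step, also arises in \cite{AA24,SY26}.

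\section{Equivalence Classes of Cylinders in \texorpdfstring{$\cH(6)$}{H(6)}}

\subsection{Preliminaries}

Fix $\cM$ as in Theorem~\ref{thm:main}. We abbreviate $(X,\omega)$ to $X$, and where $\cM$ crosses itself we work on one branch. The tangent space of $\cM$ at $X$ is $T\otimes\bC$, where $T\subset H^1(X;\bR)$ is a locally constant, rational, symplectic subspace of dimension $4$. Let $\pi\colon H^1(X;\bR)\to T$ be the symplectic projection.

Cylinders are open and maximal. A cylinder $C$ has height $h_C$, circumference $c_C$, and core curve $\gamma_C$ with Poincar\'e dual $\gamma_C^*$. Parallel core curves are given the same orientation. A cylinder is \emph{simple} when it is bounded by one saddle connection on each side. Suppose a saddle connection $e$ lies on both the top and the bottom of a horizontal cylinder $C$. Any parallelogram in $C$ joining the two copies of $e$ then closes up to a simple cylinder, which we call \emph{nested over $e$}. The inverse slopes of the cylinders nested over $e$ form a coset of $(c_C/h_C)\bZ$.

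Parallel cylinders $C$ and $C'$ are \emph{equivalent} if they stay parallel on nearby surfaces in $\cM$. This says that $\gamma_C/c_C$ and $\gamma_{C'}/c_{C'}$ agree as functionals on $T$. We call an equivalence class simply a \emph{class}, and use the same symbol for the union of its cylinders. A cylinder that is alone in its class is \emph{free}. We quote two theorems.

\begin{thm}[Wright {\cite[Theorem~5.1]{Wri15}}]\label{thm:cdt}
Let $\fC$ be a class on $X\in\cM$. Shearing or stretching all cylinders of $\fC$ by the same matrix, while fixing the rest of $X$, gives a surface in $\cM$. In particular, $\sigma_\fC:=\sum_{C\in\fC}h_C\gamma_C^*$ lies in $T$.
\end{thm}

We call a surface \emph{square-tiled} if its periods lie in $\bQ+i\bQ$. Such a surface decomposes into cylinders in every rational direction.

\begin{thm}[McMullen {\cite[Appendix~A]{McM05}}]\label{thm:onecyl}
Every square-tiled surface in $\cH(2)$ has a direction in which it consists of a single cylinder.
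\end{thm}

The case of a prime number of squares is due to Hubert--Leli\`evre \cite{HL06}.

A horizontally periodic surface in $\cH(6)$ has seven horizontal saddle connections, because the cone angle is $14\pi$. Define a graph $\Gamma$ whose vertices are the tops and the bottoms of the horizontal cylinders. Each horizontal saddle connection gives an edge, joining the top and the bottom that contain it. The next lemma records what we need from the uniqueness of the zero; part (1) is also observed in \cite{SY26}.

\begin{lem}\label{lem:top}
Let $X\in\cH(6)$.
\begin{enumerate}
\item Pairwise disjoint cylinders have linearly independent core curves, and there are at most four of them.
\item If $X$ is horizontally periodic with four cylinders, then $\Gamma$ is a tree.
\end{enumerate}
\end{lem}

\begin{proof}
Cut $X$ along the core curves. Every piece contains the zero, so there is only one piece. Hence the curves are independent, and their number is at most the genus. For (2), a small circle around the zero traces a walk through every vertex of $\Gamma$. So $\Gamma$ is connected, with eight vertices and seven edges.
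\end{proof}

In the following lemma, (1) is known from \cite[Lemma~4.2]{Api21b} and (2) from \cite[Proposition~3.2]{NW14}. In a minimal stratum both have very short proofs.

\begin{lem}\label{lem:proj}
If $C$ belongs to the class $\fC$, then
\begin{equation}\label{eq:proj}
\pi(\gamma_C^*)=\frac{c_C}{\Area(\fC)}\,\sigma_\fC .
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item Along any path in $\cM$ on which $C$ persists, the class $\fC$ persists and gains no members, and the ratios of its heights and of its circumferences are constant.
\item If a class $\fD$ is not parallel to $\fC$, the fraction of $\gamma_C$ lying in $\fD$ is the same for all $C\in\fC$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $v=\pi(\gamma_C^*)/c_C$ does not depend on $C\in\fC$. By Theorem~\ref{thm:cdt} we have $\sigma_\fC=\pi(\sigma_\fC)=\sum h_Cc_C\,v$, which is \eqref{eq:proj}.

It suffices to prove (1) locally. The cylinders of $\fC$ persist and remain equivalent on nearby surfaces, with fixed ratios of circumferences. The left side of \eqref{eq:proj} is constant. By Lemma~\ref{lem:top}(1), the right side is a positive combination of independent vectors, one for each member of the class. So no new member appears, and each coefficient is constant.

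The fraction in (2) is $|\sigma_\fD(\gamma_C)|/(c_C\sin\theta)$, where $\theta$ is the angle between the classes. It is independent of $C$ because $\sigma_\fD\in T$.
\end{proof}

\begin{defn}
A \emph{prototype} is a square-tiled surface in $\cM$ together with a horizontal class $\fA$ and a non-horizontal class $\fD$ disjoint from $\fA$.
\end{defn}

On a prototype, the horizontal cylinders outside $\fA$ form exactly one class, always denoted $\fB$. Indeed, such cylinders exist because $\fD$ misses $\fA$. There is no third horizontal class, because the vectors $\sigma_\fC$ of the horizontal classes are independent and span an isotropic subspace of $T$.

\begin{lem}\label{lem:prototype}
After a rotation and a small deformation in $\cM$, any class becomes the class $\fA$ of a prototype.
\end{lem}

\begin{proof}
Make the class $\fA$ horizontal and pick $A\in\fA$. The subspace $K=\{v\in T:v(\gamma_A)=0\}$ is rational, has dimension $3$, and contains $\Im\omega$. Perturb $\Re\omega$ in $T$ and $\Im\omega$ in $K$ to rational vectors, with $\Im\omega$ not a multiple of $\pi(\gamma_A^*)$. The surface is now horizontally periodic, so up to sign $\Im\omega$ is the sum of $\sigma_\fC$ over the horizontal classes. By \eqref{eq:proj} there is a horizontal class $\fD\ne\fA$.

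Since $\sigma_\fA$ and $\sigma_\fD$ are independent and $T$ is symplectic, the core curves of $\fD$ do not vanish on $K$. A second rational perturbation of $\Im\omega$ in $K$ therefore makes $\fD$ non-horizontal. The core curves of $\fA$ and $\fD$ still have intersection number zero, so the two classes remain disjoint.
\end{proof}

\subsection{Classes with Three Cylinders}

\begin{prop}\label{prop:three}
Every class has at most two cylinders.
\end{prop}

\begin{proof}
Otherwise there is a prototype with $|\fA|\ge3$. By Lemma~\ref{lem:top}, $|\fA|=3$, $\fB=\{B\}$, and $\Gamma$ is a tree. The class $\fD$ misses $\fA$, so it crosses a saddle connection $e$ lying on both the top and the bottom of $B$. As $\Gamma$ is a tree, every other saddle connection on $\partial B$ borders $\fA$.

Let $W$ be nested over $e$, and shear $X$ to make $W$ vertical. The class of $W$ misses $\fA$ by Lemma~\ref{lem:proj}(2), so $W$ is free by Lemma~\ref{lem:top}(1). Thus $\gamma_W^*\in T$. The rest of $B$ is a rectangle $R=[0,p]\times[0,h]\subset\bC$, whose vertical sides bound $W$ and whose horizontal sides border $\fA$.

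Define a surface $X_z$ as follows. Remove $W$, replace the vertical sides of $R$ by the broken lines
\[
0\to z\to ih\qquad\text{and}\qquad p\to p+ih-z\to p+ih,
\]
and glue each segment of the first line to its translate in the second. When $\Re z<0$ this adds two triangles, which together form a vertical cylinder, and $X_{-|e|}=X$. When $\Re z>0$ it cuts two triangles out of $X\setminus W$.

For small $\varepsilon>0$, move $z$ along the polygonal path with vertices $-|e|$, $ih/2$, $\varepsilon+ih/2$, $\varepsilon-i\varepsilon$. The triangles being cut out are thin, embedded and disjoint, so the $X_z$ form a path in $\cH(6)$. Their periods change only by multiples of $\gamma_W^*$, so the path lies in $\cM$.

The three cylinders of $\fA$ persist along the path. At its end, one triangle protrudes below $R$ and the other above $R$. The tip of each is a copy of the zero, and it lowers the height of the cylinder of $\fA$ that it has entered. At least one cylinder of $\fA$ is entered by neither triangle and keeps its height. This contradicts Lemma~\ref{lem:proj}(1).
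\end{proof}

\subsection{Free Cylinders}

\begin{prop}\label{prop:one}
No cylinder is free. Hence every class has exactly two cylinders.
\end{prop}

\begin{proof}
Suppose that $C$ is a free horizontal cylinder on $X\in\cM$.

\smallskip
\emph{Step 1: we may assume that $C$ fills $X$.}
Shear $X$ so that it has no vertical saddle connection. Every vertical separatrix is then dense, and so enters $C$. Hence every sufficiently long saddle connection that is close enough to vertical meets $C$. Only finitely many saddle connections have length below a given bound, so those missing $C$ have horizontal length bounded away from zero.

For $0<t\le1$, let $X_t$ be obtained by multiplying vertical distances outside $C$ by $t$. This is a stretch of $C$ followed by a diagonal matrix, so $X_t\in\cM$. A saddle connection on $X_t$ either crosses $C$ or comes from one on $X$ that misses $C$, so its length is bounded below independently of $t$. By Masur's compactness criterion, $X_t$ has a limit point in $\cM$ as $t\to0$. On this limit $C$ has full area, and we take it as our new $X$.

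\smallskip
\emph{Step 2: coloring the saddle connections.}
Let $s_1,\dots,s_7$ be the horizontal saddle connections and $\ell=(\ell_1,\dots,\ell_7)$ their lengths. Choose $W_j$ nested over $s_j$, and let $\fW_j$ be its class. We claim that the $s_j$ can be colored, using exactly three colors, so that:
\begin{enumerate}
\item[(a)] up to finitely many points, $\fW_j$ covers every $s_k$ of the same color as $s_j$, and it misses the others;
\item[(b)] the lengths in the three colors can be rescaled independently, by factors near $1$, without leaving $\cM$.
\end{enumerate}

Consider $\rho\colon H^1(X;\bR)\to\bR^7$, $\rho(v)=(v(s_k))_k$. With suitable orientations it sends the $\gamma_{W_j}^*$ to the standard basis. Its kernel is therefore the line $\bR\gamma_C^*\subset T$. So $\pi$ induces a projection $u\mapsto uP$ of $\bR^7$ onto the $3$-dimensional space $\rho(T)$, where the $j$th row of the matrix $P$ is $\rho(\pi\gamma_{W_j}^*)$. By \eqref{eq:proj}, this row is a positive multiple of the vector of lengths $(|s_k\cap\fW_j|)_k$. In particular $P_{jk}\ge0$ and $P_{jj}>0$. The row sums to $(\pi\gamma_{W_j}^*)(\gamma_C)=\gamma_{W_j}^*(\gamma_C)=1$, since $\gamma_C^*\in T$. Also $\ell P=\ell$, since $\ell=\rho(\Re\omega)$.

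Such idempotent stochastic matrices have a classical block structure \cite{Doo42}, which we rederive. Each column $u$ of $P$ satisfies $Pu=u$, so
\[
\sum_{j,k}\ell_jP_{jk}(u_j-u_k)^2=\sum_j\ell_ju_j^2-2\sum_j\ell_ju_j^2+\sum_k\ell_ku_k^2=0.
\]
Thus $P_{jk}>0$ implies that rows $j$ and $k$ are equal. Conversely, if these rows are equal then $P_{jk}=P_{kk}>0$. Give $s_j$ and $s_k$ the same color when their rows are equal. Each row is then supported exactly on its own color, so the number of colors is the rank of $P$, namely three. As $\ell$ lies in the row space, each row is proportional to the restriction of $\ell$ to its color. This gives (b). It also gives (a), because $\fW_j$ covers $s_j$.

\smallskip
\emph{Step 3: seven saddle connections are too many.}
By (b) we may choose the lengths generically, so that two collections of the $s_j$ with equal total length involve the same colors. Some color, say red, is used at least three times. Identify the bottom and the top of $C$ with $\bR/c_C\bZ$, and let $F$ and $F'$ be their closed red subsets. Let $t_j$ be the rotation taking the bottom copy of $s_j$ to its top copy. Flowing across $C$ in the direction of $W_j$ preserves $\fW_j$, so (a) gives
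\[
F+t_j=F'\qquad\text{for every red }s_j.
\]
If the red $t_j$ were all equal, every red saddle connection would have a cylinder nested over it in the direction of one red $W_j$. By (a) these cylinders would lie in $\fW_j$, contrary to Proposition~\ref{prop:three}.

So the finite group of rotations preserving $F$ has order $n\ge2$. It permutes freely the components of $F$, and also those of its complement. By genericity each of the other two colors is used at least $n$ times. Hence $3+2n\le7$, so $n=2$ and exactly three saddle connections are red. It follows that $F$ has two components, namely a single saddle connection $s_i$ and its rotate $s_i+c_C/2$.

Take a red $s_k$ with $t_k\ne t_i$. Then $t_k=t_i+c_C/2$ and $s_k\subset s_i+c_C/2$, so $s_k+t_k\subset s_i+t_i$. The top copy of $s_k$ thus lies inside the top copy of $s_i$, which is absurd.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

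\subsection{The Structure of a Prototype}

By Proposition~\ref{prop:one}, a prototype has four horizontal cylinders, so its graph $\Gamma$ is a tree. We show that $\fB$ closes up into two homothetic slit tori.

\begin{prop}\label{prop:tori}
Consider a prototype, and write $\fB=\{B_1,B_2\}$.
\begin{enumerate}
\item For each $j$, exactly one saddle connection $e_j$ lies on both the top and the bottom of $B_j$. The horizontal saddle connections crossed by $\fD$ are precisely $e_1$ and $e_2$.
\item Every cylinder nested over $e_1$ is equivalent to one nested over $e_2$, and conversely.
\item $h_{B_1}/h_{B_2}=c_{B_1}/c_{B_2}=|e_1|/|e_2|$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply a rational shear to make $\fD$ vertical. Since $\Gamma$ is a tree, at most one saddle connection $s_{jk}$ lies on both the top of $B_j$ and the bottom of $B_k$, and not all four of the $s_{jk}$ exist. These are the only horizontal saddle connections that $\fD$ can cross. Put $y_{jk}=|s_{jk}\cap\fD|$, with $y_{jk}=0$ if $s_{jk}$ does not exist. Comparing the top and the bottom of $B_1$ gives $y_{12}=y_{21}$. By Lemma~\ref{lem:proj}(2), $\fD$ meets both $B_1$ and $B_2$. It therefore suffices to show that $y_{12}=0$.

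Suppose $y_{12}>0$. For $0<t\le1$, let $X_t\in\cM$ be obtained by multiplying horizontal distances outside $\fD$ by $t$. The horizontal cylinders keep their heights and their gluing pattern. As $t\to0$, the area of $\fA$ tends to zero, the length of $s_{jk}$ tends to $y_{jk}$, and the twists tend to rational limits. Gluing $B_1$ and $B_2$ with these limiting parameters gives a connected square-tiled surface $Z$ with $\Area(Z)=\lim\Area(X_t)$.

At most one of $y_{11},y_{22}$ is positive. If one is, then $Z\in\cH(2)$. If neither is, then $Z$ is a torus with two marked points. In both cases a single non-horizontal cylinder $G$ fills $Z$. In the first case this is Theorem~\ref{thm:onecyl}, and in the second we take the direction of a segment joining the two marked points.

Develop into the plane the periodic sequence of horizontal saddle connections that $G$ crosses. Then $G$ is the strip of lines passing through all these segments. The endpoints of the segments vary continuously with $t\ge0$. So for small $t$ the cylinder $G$ persists as a cylinder $G_t$ on $X_t$, and $\Area(G_t)/\Area(X_t)\to1$. But $G_t$ is equivalent to a second cylinder, whose area is a fixed positive multiple of $\Area(G_t)$ by Lemma~\ref{lem:proj}(1). This is a contradiction.

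(2) and (3). Let $W_1$ be nested over $e_1$, with class $\fW=\{W_1,W_2\}$. By Lemma~\ref{lem:proj}(2), $\fW$ misses $\fA$, so (1) applies to $\fW$ in place of $\fD$. Applying Lemma~\ref{lem:proj}(2) to $\fB$ gives
\[
\frac{|e_1|}{c_{B_1}}=\frac{|e_2\cap\fW|}{c_{B_2}}\le\frac{|e_2|}{c_{B_2}}.
\]
Starting instead from a cylinder nested over $e_2$ gives the reverse inequality between the outer terms. So equality holds, and $W_2$ covers $e_2$ up to finitely many points. A leaf of $W_2$ entering $B_2$ through $e_2$ must also leave through $e_2$, by (1). The flow along $W_2$ thus carries the bottom copy of $e_2$ onto the top copy. These copies are proper arcs, since $X$ is not a torus, so $W_2$ is nested over $e_2$. By symmetry this proves (2). Comparing the inverse slopes of the nested cylinders now gives $c_{B_1}/h_{B_1}=c_{B_2}/h_{B_2}$, which completes (3).
\end{proof}

\subsection{Identifying the Locus}

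We now apply Proposition~\ref{prop:tori} in two directions at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with any prototype. By Proposition~\ref{prop:tori}(2) we may replace $\fD$ by a class $\{D_1,D_2\}$ with $D_j$ nested over $e_j$, and a rational shear makes it vertical. The surface is now also a prototype with horizontal and vertical interchanged. Let $\fE=\{E_1,E_2\}$ be the second vertical class. The same proposition gives a vertical saddle connection $f_i$ on both sides of $E_i$, and lets us replace $\fA$ by a class $\{A_1,A_2\}$ with $A_i$ nested over $f_i$. Make this new class horizontal by a rational shear of $\fE$ alone, which does not affect $\fD$ or the $e_j$.

The result is again a prototype in both directions. Let $\fB$ now denote its second horizontal class. The horizontal saddle connections crossed by $\fD$ are still $e_1$ and $e_2$. By Proposition~\ref{prop:tori}(1) we can number $\fB=\{B_1,B_2\}$ so that $D_j$ is nested over $e_j$ in $B_j$.

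Put $d_j=h_{B_j}$ and $a_i=h_{E_i}$. Then $R_j=B_j\setminus D_j$ is a rectangle of height $d_j$, and $S_i=E_i\setminus A_i$ is a rectangle of width $a_i$. Let $N=(n_{ji})$, where $n_{ji}$ is the number of times $E_i$ crosses $B_j$. The width of $R_j$ is $\sum_in_{ji}a_i$, and the height of $S_i$ is $\sum_jn_{ji}d_j$. By Proposition~\ref{prop:tori}(3), $R_1$ is homothetic to $R_2$ and $S_1$ is homothetic to $S_2$. Hence there are $\lambda,\mu>0$ with
\begin{equation}\label{eq:eigen}
Na=\lambda d,\qquad N^{\mathsf T}d=\mu a.
\end{equation}

We next determine $N$. The $A_i$ are simple, so their tops and bottoms are leaves of $\Gamma$. Deleting these leaves gives a tree on four vertices, with edges $e_1$, $e_2$ and one further edge $m$. After renumbering, $m$ lies on the top of $B_1$ and the bottom of $B_2$. The bottom of $R_1$ and the top of $R_2$ therefore border only $\fA$. Since $E_i$ crosses $\fA$ just once, every $n_{ji}$ is at most $1$. Some $E_i$ crosses $m$, so $N$ has a column of ones. Interchanging horizontal and vertical shows that it also has a row of ones. Up to permuting rows and columns,
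\[
N=\begin{pmatrix}1&1\\1&0\end{pmatrix}\qquad\text{or}\qquad N=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
By \eqref{eq:eigen}, the rational vector $a$ is an eigenvector of $N^{\mathsf T}N$. For the first matrix, $N^{\mathsf T}N$ has the irrational eigenvalues $(3\pm\sqrt5)/2$. So $N$ is the second matrix.

Now \eqref{eq:eigen} gives $a_1=a_2$ and $d_1=d_2$, and Proposition~\ref{prop:tori}(3) gives $|f_1|=|f_2|$ and $|e_1|=|e_2|$. The tops of both $A_i$ lie on the bottom of $R_1$, and the bottoms of both lie on the top of $R_2$. So $m$ is the whole top of $R_1$ and the whole bottom of $R_2$. Thus $R_1\cup R_2$ is a rectangle with two equal rows $R_1,R_2$ and two equal columns $S_1,S_2$. The rows are closed up by the congruent rectangles $D_1,D_2$, and the columns by the congruent rectangles $A_1,A_2$. This is the surface of Figure~\ref{fig:prym}, a shape familiar from \cite{McM06}.

\begin{figure}[htbp]
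\centering
\begin{tikzpicture}[scale=1.05]
\draw[fill=blue!12] (0,-0.8) rectangle (1.3,0);
\draw[fill=blue!12] (1.3,2) rectangle (2.6,2.8);
\draw[fill=red!12] (2.6,0) rectangle (3.6,1);
\draw[fill=red!12] (-1,1) rectangle (0,2);
\draw (0,0) rectangle (2.6,2);
\draw[dashed] (0,1)--(2.6,1);
\draw[dashed] (1.3,0)--(1.3,2);
\node at (0.65,-0.4) {$A_1$};
\node at (1.95,2.4) {$A_2$};
\node at (3.1,0.5) {$D_1$};
\node at (-0.5,1.5) {$D_2$};
\node[above] at (0.65,1) {$m$};
\draw[fill=white] (1.3,1) circle (2pt);
\end{tikzpicture}
\caption{The surface obtained when every entry of $N$ is $1$. Each side is glued to the side directly opposite it. The white point is the center of symmetry.}
\label{fig:prym}
\end{figure}

The half-turn about the center of $R_1\cup R_2$ defines an involution $\tau$ of $X$ with $\tau^*\omega=-\omega$. Its only fixed points are that center and the zero. So $X/\tau$ has genus $2$, and $\omega^2$ descends to a quadratic differential in $\cQ(5,-1)$. The tangent space of $\widetilde\cQ(5,-1)$ at $X$ is the $(-1)$-eigenspace of $\tau^*$ on $H^1(X;\bC)$, which has dimension $8-4=4$.

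In each of $\fA,\fB,\fD,\fE$, the involution exchanges the two cylinders and reverses their core curves. Hence $\sigma_\fA,\sigma_\fB,\sigma_\fD,\sigma_\fE$ lie in this eigenspace. They are independent, because the only pairs of these classes that cross are $(\fA,\fE)$, $(\fE,\fB)$ and $(\fB,\fD)$, which makes their intersection matrix nondegenerate. So they span $T$, and $\cM$ agrees with $\widetilde\cQ(5,-1)$ on an open set. Both are irreducible, since $\cQ(5,-1)$ is connected \cite{Lan08}. Therefore $\cM=\widetilde\cQ(5,-1)$.
\end{proof}

\begin{thebibliography}{EMMW20}

\bibitem[AA24]{AA24} P.~Apisa and D.~Aulicino, \emph{Algebraically primitive invariant subvarieties with quadratic field of definition}, arXiv:2404.10273.

\bibitem[AEM17]{AEM17} A.~Avila, A.~Eskin, and M.~M\"oller, \emph{Symplectic and isometric $\mathrm{SL}(2,\bR)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. \textbf{732} (2017).

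\bibitem[AN16]{AN16} D.~Aulicino and D.-M.~Nguyen, \emph{Rank two affine submanifolds in $\cH(2,2)$ and $\cH(3,1)$}, Geom. Topol. \textbf{20} (2016).

\bibitem[AN20]{AN20} D.~Aulicino and D.-M.~Nguyen, \emph{Rank $2$ affine manifolds in genus $3$}, J. Differential Geom. \textbf{116} (2020).

\bibitem[ANW16]{ANW16} D.~Aulicino, D.-M.~Nguyen, and A.~Wright, \emph{Classification of higher rank orbit closures in $\cH^{\mathrm{odd}}(4)$}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[Api18]{Api18} P.~Apisa, \emph{$\GL_2\bR$ orbit closures in hyperelliptic components of strata}, Duke Math. J. \textbf{167} (2018).

\bibitem[Api21a]{Api21a} P.~Apisa, \emph{Billiards in right triangles and orbit closures in genus zero strata}, arXiv:2110.07540.

\bibitem[Api21b]{Api21b} P.~Apisa, \emph{Invariant subvarieties of minimal homological dimension, zero Lyapunov exponents, and monodromy}, arXiv:2103.02133.

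\bibitem[Api24]{Api24} P.~Apisa, \emph{A short proof of the classification of higher rank invariant subvarieties in genus three}, arXiv:2409.07603.

\bibitem[AW23]{AW23} P.~Apisa and A.~Wright, \emph{High rank invariant subvarieties}, Ann. of Math. (2) \textbf{198} (2023).

\bibitem[AW24]{AW24} P.~Apisa and A.~Wright, \emph{Reconstructing orbit closures from their boundaries}, Mem. Amer. Math. Soc. \textbf{298} (2024).

\bibitem[CW21]{CW21} D.~Chen and A.~Wright, \emph{The WYSIWYG compactification}, J. Lond. Math. Soc. (2) \textbf{103} (2021).

\bibitem[Doo42]{Doo42} J.~L.~Doob, \emph{Topics in the theory of Markoff chains}, Trans. Amer. Math. Soc. \textbf{52} (1942).

\bibitem[EM18]{EM18} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $\mathrm{SL}(2,\bR)$ action on moduli space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018).

\bibitem[EMM15]{EMM15} A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\bR)$ action on moduli space}, Ann. of Math. (2) \textbf{182} (2015).

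\bibitem[EMMW20]{EMMW20} A.~Eskin, C.~T.~McMullen, R.~E.~Mukamel, and A.~Wright, \emph{Billiards, quadrilaterals and moduli spaces}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem[Fil16]{Fil16} S.~Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. (2) \textbf{183} (2016).

\bibitem[HL06]{HL06} P.~Hubert and S.~Leli\`evre, \emph{Prime arithmetic Teichm\"uller discs in $\cH(2)$}, Israel J. Math. \textbf{151} (2006).

\bibitem[Lan08]{Lan08} E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008).

\bibitem[McM05]{McM05} C.~T.~McMullen, \emph{Teichm\"uller curves in genus two: discriminant and spin}, Math. Ann. \textbf{333} (2005).

\bibitem[McM06]{McM06} C.~T.~McMullen, \emph{Prym varieties and Teichm\"uller curves}, Duke Math. J. \textbf{133} (2006).

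\bibitem[McM07]{McM07} C.~T.~McMullen, \emph{Dynamics of $\mathrm{SL}_2(\bR)$ over moduli space in genus two}, Ann. of Math. (2) \textbf{165} (2007).

\bibitem[MW17]{MW17} M.~Mirzakhani and A.~Wright, \emph{The boundary of an affine invariant submanifold}, Invent. Math. \textbf{209} (2017).

\bibitem[NW14]{NW14} D.-M.~Nguyen and A.~Wright, \emph{Non-Veech surfaces in $\cH^{\mathrm{hyp}}(4)$ are generic}, Geom. Funct. Anal. \textbf{24} (2014).

\bibitem[SY26]{SY26} P.~Saldin and R.~Yang, \emph{Rank $2$ affine invariant subvarieties in $\cH(6)$}, arXiv:2608.02855.

\bibitem[Wri15]{Wri15} A.~Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. \textbf{19} (2015).

\end{thebibliography}

\end{document}
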